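\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[On quantitative decay for the cubic NLS]{On quantitative decay for the 3D cubic Schr\"odinger equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fan, Staffilani and Zhao that solutions of the 3D defocusing cubic Schr\"odinger equation with data in $H^1\cap L^1$ decay in $L^\infty$ at the rate $|t|^{-3/2}$. The interaction Morawetz estimate selects one good time, and a single continuity argument started at that time gives the sharp rate. No scattering theory, fractional calculus or Gronwall inequality is needed. The constant is polynomial in the size of the data, where the original one is exponential. The same argument applies to $H^1$ data randomized in physical space.
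\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivations}
A free Schr\"odinger wave on $\R^3$ with integrable data is $O(|t|^{-3/2})$, uniformly in space. We are concerned with the corresponding property of large solutions to
\begin{equation}\label{eq:nls}
iu_t+\Delta u=|u|^2u,\qquad u(0,x)=u_0(x),\qquad x\in\R^3.
\end{equation}

Results of this kind go back to Lin and Strauss \cite{LS}, who treated regular, localized data. They first deduce from the Morawetz estimate that $\|u(t)\|_{L^\infty}\to0$, and then upgrade this to the sharp rate. Grillakis and Machedon \cite[Corollary 3.4]{GM} streamlined that scheme for regular solutions of a Hartree equation by means of the interaction Morawetz estimate. For \eqref{eq:nls}, Fan and Zhao \cite{FZ1,FZ2} obtained the sharp rate for data in $H^4\cap L^1$. Fan, Staffilani and Zhao \cite[Theorem 1.1]{FSZ} then reached $X=H^1\cap L^1$ and quantified the constant:
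\begin{equation}\label{eq:fsz}
\|u(t)\|_{L^\infty}\le C\exp\big(C\|u_0\|_X^\beta\big)\,|t|^{-3/2}.
\end{equation}
Their proof treats three ranges of time separately and closes by Gronwall's inequality against a scattering norm. They obtain a polynomial constant under the additional hypothesis $xu_0\in L^2$.

Later work has concentrated on critical regularity. See \cite{FKVZ} for the mass-critical equation and \cite{Ko,JL} for energy-critical ones. For \eqref{eq:nls}, Sun \cite{Sun} proved the $|t|^{-3/2}$ rate for data in $\dot B^{1/2}_{2,1}\cap L^1$, provided the solution stays bounded in $\dot H^{1/2}$. This covers data in $X$, with an unquantified constant. The proof uses paraproducts, stability theory and an induction on the size of the data.

Our purpose is to prove \eqref{eq:fsz} directly, in a stronger form.

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$ with $C$ an absolute constant, and $\|f\|_p$ for the norm of $L^p(\R^3)$. We set
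\[
\|f\|_X=\|f\|_{H^1}+\|f\|_1,\qquad N(f)=|f|^2f,\qquad u_{nl}(t)=u(t)-e^{it\Delta}u_0 .
\]
Statements of \cite{FSZ} are numbered as in the arXiv version of November 2022.

\subsection{The statement of main results}
Throughout, $u\in C(\R;H^1)$ is the global solution of \eqref{eq:nls}, and $\beta$ is an absolute constant. The value $\beta=258$ works.

\begin{thm}\label{thm1}
If $u_0\in X=H^1\cap L^1$, then for all $t\ne0$,
\begin{equation}\label{eq:main}
\|u(t)\|_\infty\lesssim(1+\|u_0\|_X)^\beta\,|t|^{-3/2}.
\end{equation}
\end{thm}

\begin{rem}
Since $(1+x)^\beta\le e^{\beta x}$ for $x\geq 0$, Theorem \ref{thm1} contains \eqref{eq:fsz}. It also contains Corollary 1.2 and Theorem 1.4 of \cite{FSZ}, and it shows that the finite variance hypothesis in the latter is unnecessary.
\end{rem}

To estimate $u_{nl}$, the proof needs only a slow decay of the free evolution. We therefore prove the following statement, of which Theorem \ref{thm1} is an immediate consequence.

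\begin{thm}\label{thm2}
Let $B\ge1$. Suppose that $\|u_0\|_{H^1}\le B$ and that $\|e^{it\Delta}u_0\|_6\le Bt^{-3/4}$ for all $t\ge1$. Then for all $t\ge0$,
\[
\|u_{nl}(t)\|_\infty\lesssim B^\beta(1+t)^{-3/2}.
\]
\end{thm}

This also applies to the random data of \cite{FSZ} (see also \cite{Mu}). Fix $\phi\in C_c^\infty(\R^3)$ whose translates $\phi_n=\phi(\cdot-n)$, $n\in\mathbb Z^3$, sum to $1$. Let $g_n$ be independent standard Gaussians and put $u_0^\omega=\sum_ng_n(\omega)\phi_nu_0$.

\begin{thm}\label{thm3}
Let $\|u_0\|_{H^1}\le1$ and $A\ge1$. Outside an event of probability at most $Ce^{-cA^2}$, we have $u_0^\omega\in H^1$, and the solution with this data satisfies
\[
\|u^\omega_{nl}(t)\|_\infty\le CA^\beta(1+|t|)^{-3/2}\qquad\text{for all }t\in\R.
\]
Here $C,c>0$ depend only on $\phi$.
\end{thm}

Theorem \ref{thm3} contains the first two assertions of \cite[Theorem 1.7]{FSZ} and makes the first one polynomial.

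\subsection{A technical remark}
We bound the $L^\infty$ norm of the Duhamel integrand by a function $\Phi(t-s,s)$ which is integrable and \emph{nonincreasing} in its first variable. By integrability, Tonelli's theorem and the Morawetz estimate, $\int_0^T\Phi(T-s,s)\,ds$ is small at some time $T$ of polynomial size. By monotonicity, the contribution of $[0,T]$ is then small at every later time. The contribution of recent times is quadratic in $\|u\|_6$, so a continuity argument closes on all of $[T,\infty)$ at once. There is no iteration over time intervals, and hence no exponential loss. The quantity we bootstrap is $\|u(t)\|_6$, which is finite and continuous for every $H^1$ solution, so no approximation by smooth solutions is required.

Several ingredients are borrowed. The plan of gaining smallness from a Morawetz estimate and exploiting it through a superlinear bound near $s=t$ is that of \cite{LS,GM}, which are the closest in spirit. Applying Sobolev embedding before the dispersive estimate is the main device of \cite{FSZ}, and it also appears in \cite{GM}. A $(t-s)^{-3/4}$ bound obtained from $L^2$ and $\dot W^{1,6}$ appears in \cite[Lemma 3.2]{JL}. Optimizing the point at which a time integral is split is used in \cite{FKVZ,Sun}. What we add is the choice of $T$ by averaging a monotone majorant, and the single $L^6$ bootstrap, which replaces both stages of the Lin--Strauss scheme and needs no regularity beyond $H^1$. We have not found the polynomial bound \eqref{eq:main} in the literature.

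\subsection{Structure of the paper}
Section \ref{pre} lists the standard facts that we use. Section \ref{sec:main} contains the whole proof of Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec:random} deduces Theorem \ref{thm3}, and Section \ref{sec:rem} comments on the scope of the argument.

\section{Preliminaries}\label{pre}
We use the following linear estimate; see \cite{Ca}.

\begin{lem}[Dispersive estimate]\label{lem:disp}
For $2\le p\le\infty$ and $t\ne0$,
\[
\|e^{it\Delta}f\|_p\lesssim|t|^{-3(\frac12-\frac1p)}\|f\|_{p'}.
\]
\end{lem}

We also use the Sobolev embedding $H^1\subset L^4\cap L^6$, the Gagliardo--Nirenberg inequality \cite{Ni}
\begin{equation}\label{eq:gn}
\|f\|_\infty\lesssim\|f\|_2^{1/4}\|\nabla f\|_6^{3/4},
\end{equation}
and three cases of H\"older's inequality:
\begin{equation}\label{eq:holder}
\|f\|_3^2\le\|f\|_2\|f\|_6,\qquad
\|f\|_3^3\le\|f\|_2\|f\|_4^2,\qquad
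\|f\|_6^3\le\|f\|_2\|f\|_\infty^2 .
\end{equation}

The only nonlinear input is the $H^1$ Cauchy theory \cite{Ca} together with the interaction Morawetz estimate \cite{CKSTT} (see also \cite{GV}).

\begin{prop}\label{prop:global}
For $u_0\in H^1$, the problem \eqref{eq:nls} has a unique solution $u\in C(\R;H^1)$, and
\begin{equation}\label{eq:duhamel}
u_{nl}(t)=-i\int_0^te^{i(t-s)\Delta}N(u(s))\,ds .
\end{equation}
The mass $\|u\|_2^2$ and the energy $\frac12\|\nabla u\|_2^2+\frac14\|u\|_4^4$ are conserved, and
\[
\int_\R\|u(t)\|_4^4\,dt\lesssim\|u_0\|_2^2\,\sup_t\|u(t)\|_{\dot H^{1/2}}^2 .
\]
In particular, $\sup_t\|u(t)\|_{H^1}+\|u\|_{L^4_{t,x}}\lesssim(1+\|u_0\|_{H^1})^2$.
\end{prop}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:main}
\subsection{Proof of Theorem \ref{thm2}}
By Proposition \ref{prop:global}, there is $K$ with $B\le K\lesssim B^2$ such that
\[
\sup_t\|u(t)\|_{H^1}\le K,\qquad\sup_t\|u(t)\|_6\le K,\qquad\|u\|_{L^4_{t,x}}\le K.
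\]
For $\tau>0$ and $s,t\ge0$, define
\begin{gather*}
\Phi(\tau,s)=\min\Big\{\tau^{-3/2}\|u(s)\|_3^3,\ \ \tau^{-3/4}K^{3/4}\|u(s)\|_6^{9/4}\Big\},\\
D(t)=\int_0^t\Phi(t-s,s)\,ds .
\end{gather*}

\begin{lem}\label{lem:major}
For all $t\ge0$, we have $\|u_{nl}(t)\|_\infty\lesssim D(t)$.
\end{lem}

\begin{proof}
Let $f=u(s)$. Lemma \ref{lem:disp} with $p=\infty$ gives $\|e^{i\tau\Delta}N(f)\|_\infty\lesssim\tau^{-3/2}\|f\|_3^3$. Next, $\|N(f)\|_2=\|f\|_6^3$ and $\|\nabla N(f)\|_{6/5}\le3\|f\|_6^2\|\nabla f\|_2$. So \eqref{eq:gn} and Lemma \ref{lem:disp} with $p=2$ and $p=6$ give
\[
\|e^{i\tau\Delta}N(f)\|_\infty\lesssim\|N(f)\|_2^{1/4}\big(\tau^{-1}\|\nabla N(f)\|_{6/5}\big)^{3/4}
\lesssim\tau^{-3/4}K^{3/4}\|f\|_6^{9/4}.
\]
Thus $\|e^{i\tau\Delta}N(u(s))\|_\infty\lesssim\Phi(\tau,s)$, and the claim follows from \eqref{eq:duhamel}.
\end{proof}

The next lemma controls the recent past and produces a good starting time.

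\begin{lem}\label{lem:avg}
\textup{(a)} For $0\le t_0<t$,
\[
\int_{t_0}^t\Phi(t-s,s)\,ds\le6K\sup_{t_0\le s<t}\|u(s)\|_6^2 .
\]
In particular, $D(t)\le6K^3$ for all $t\ge0$.

\textup{(b)} For every $R\ge1$, there is $T\in[R,2R]$ with $D(T)\le12K^3T^{-1/6}$.
\end{lem}

\begin{proof}
For $a,b>0$, splitting the integral at $\tau=(a/b)^{4/3}$ shows that
\begin{equation}\label{eq:min}
\int_0^\infty\min\{a\tau^{-3/2},\,b\tau^{-3/4}\}\,d\tau=6a^{1/3}b^{2/3}.
\end{equation}
This also holds if $ab=0$.

(a) Let $m$ be the supremum of $\|u(s)\|_6$ over $[t_0,t)$. There $\|u(s)\|_3^3\le(Km)^{3/2}$ by \eqref{eq:holder}. Apply \eqref{eq:min} with $a=(Km)^{3/2}$ and $b=K^{3/4}m^{9/4}$.

(b) By \eqref{eq:min} and \eqref{eq:holder},
\[
\int_0^\infty\Phi(\tau,s)\,d\tau=6K^{1/2}\|u(s)\|_3\|u(s)\|_6^{3/2}\le6K^{7/3}\|u(s)\|_4^{2/3}.
\]
Tonelli's theorem, H\"older's inequality in time and $\|u\|_{L^4_{t,x}}\le K$ now yield
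\[
\int_0^{2R}D(t)\,dt\le6K^{7/3}\int_0^{2R}\|u(s)\|_4^{2/3}\,ds\le6K^3(2R)^{5/6}.
\]
Hence the mean of $D$ over $[R,2R]$ is at most $12K^3(2R)^{-1/6}$. Take $T\in[R,2R]$ at which $D$ does not exceed its mean.
\end{proof}

We come to the bootstrap step.

\begin{lem}\label{lem:boot}
Let $T$ be as in Lemma \ref{lem:avg}\textup{(b)} and let $t\ge T$. Suppose that
\begin{equation}\label{eq:hyp}
\|u(s)\|_6\le T^{2/3}s^{-3/4}\qquad\text{for }T\le s<t
\end{equation}
\textup{(}no assumption if $t=T$\textup{)}. Then $D(t)\lesssim K^3T^{4/3}t^{-3/2}$.
\end{lem}

\begin{proof}
Split the integral defining $D(t)$ at $t_0=\max\{T,t/2\}$. By Lemma \ref{lem:avg}(a) and \eqref{eq:hyp}, the part over $[t_0,t]$ is at most $6KT^{4/3}(t/2)^{-3/2}$. It remains to treat $[0,t_0]$.

If $t\le2T$, then $t_0=T$. Since $\Phi$ is nonincreasing in its first variable,
\[
\int_0^T\Phi(t-s,s)\,ds\le D(T)\le12K^3T^{-1/6}\lesssim K^3T^{4/3}t^{-3/2}.
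\]
If $t>2T$, then $t_0=t/2$. Using $\|u\|_3^3\le(K\|u\|_6)^{3/2}\le K^3$ and \eqref{eq:hyp}, we get
\begin{align*}
\int_0^{t/2}\Phi(t-s,s)\,ds&\lesssim t^{-3/2}\int_0^{t/2}\|u(s)\|_3^3\,ds\\
&\le t^{-3/2}\Big(K^3T+K^{3/2}\int_T^\infty Ts^{-9/8}\,ds\Big)\lesssim K^3Tt^{-3/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Concluding the proof of Theorem \ref{thm2}]
Under the hypotheses of Lemma \ref{lem:boot}, the last inequality in \eqref{eq:holder}, the bound $\|u_{nl}\|_2\le2K$ and Lemma \ref{lem:major} give
\[
\|u(t)\|_6\le\|e^{it\Delta}u_0\|_6+(2K)^{1/3}\|u_{nl}(t)\|_\infty^{2/3}
\lesssim Kt^{-3/4}+K^{7/3}T^{8/9}t^{-1}.
\]
Since $t^{-1}\le T^{-1/4}t^{-3/4}$ and $\frac89-\frac14=\frac23-\frac1{36}$, there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:improve}
\|u(t)\|_6\le C_0K^{7/3}T^{-1/36}\cdot T^{2/3}t^{-3/4}.
\end{equation}
Now fix $R=(2C_0K^{7/3})^{36}$ and a corresponding $T\in[R,2R]$. Then $T\lesssim K^{84}$, and the right side of \eqref{eq:improve} is at most $\frac12T^{2/3}t^{-3/4}$.

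Suppose that $\|u(t)\|_6\ge T^{2/3}t^{-3/4}$ for some $t\ge T$. As $u\in C(\R;L^6)$, there is a first such $t$. For this $t$, \eqref{eq:hyp} holds, and \eqref{eq:improve} gives a contradiction. So \eqref{eq:hyp} holds for every $t\ge T$, and Lemma \ref{lem:boot} bounds $D$ on $[T,\infty)$. On $[0,T]$ we have $D\le6K^3$. Altogether, for all $t\ge0$,
\[
\|u_{nl}(t)\|_\infty\lesssim D(t)\lesssim K^3T^{3/2}(1+t)^{-3/2}\lesssim K^{129}(1+t)^{-3/2}.
\]
Since $K\lesssim B^2$, the theorem follows with $\beta=258$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Since $\bar u(-t)$ also solves the equation, we may take $t>0$. We have $\|u_0\|_{6/5}\le\|u_0\|_X$, so Lemma \ref{lem:disp} gives
\[
\|e^{it\Delta}u_0\|_6\lesssim t^{-1}\|u_0\|_X,\qquad\|e^{it\Delta}u_0\|_\infty\lesssim t^{-3/2}\|u_0\|_X .
\]
By the first bound, Theorem \ref{thm2} applies with $B=C(1+\|u_0\|_X)$. Adding the second bound to its conclusion gives \eqref{eq:main}.\qed

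\section{Proof of Theorem \ref{thm3}}\label{sec:random}
In this section constants may depend on $\phi$. We check the hypothesis of Theorem \ref{thm2} by means of the norm
\[
\|f\|_Y=\Big(\int_1^\infty t^{9/2}\|e^{it\Delta}f\|_{W^{1,6}}^6\,dt\Big)^{1/6}.
\]

\begin{lem}\label{lem:Y}
If $f\in H^1$ and $t\ge1$, then $\|e^{it\Delta}f\|_6\lesssim t^{-3/4}\|f\|_Y$.
\end{lem}

\begin{proof}
We may assume $\|f\|_Y<\infty$. Mollification does not increase this norm, so we may also assume that $f\in H^k$ for all $k$. For $v=e^{it\Delta}f$, an integration by parts gives
\[
\Big|\frac{d}{dt}\|v\|_6^6\Big|=6\,\Big|\operatorname{Im}\int|v|^4\bar v\,\Delta v\,dx\Big|
\lesssim\int|v|^4|\nabla v|^2\,dx\lesssim\|v\|_{W^{1,6}}^6 .
\]
Since $\|f\|_Y<\infty$, we have $\liminf_{t\to\infty}\|v(t)\|_6=0$. Therefore
\[
\|v(t)\|_6^6\lesssim\int_t^\infty\|v(s)\|_{W^{1,6}}^6\,ds\le t^{-9/2}\|f\|_Y^6 .\qedhere
\]
\end{proof}

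\begin{proof}[Concluding the proof of Theorem \ref{thm3}]
The probabilistic step follows \cite[Section 5]{FSZ}. Put $f_n=\phi_nu_0$. The supports of the $\phi_n$ have bounded overlap and equal finite measure. Hence $\sum_n\|f_n\|_{H^1}^2\lesssim1$, and by Lemma \ref{lem:disp} with $p=6$,
\[
\|f_n\|_Y\lesssim\Big(\int_1^\infty t^{9/2-6}\,dt\Big)^{1/6}\|f_n\|_{W^{1,6/5}}\lesssim\|f_n\|_{H^1}.
\]
For $\rho\ge6$, we have the Gaussian moment bound $\|\sum c_ng_n\|_{L^\rho_\omega}\lesssim\sqrt\rho\,(\sum|c_n|^2)^{1/2}$; see \cite[Lemma 3.1]{BT}. The norms of $H^1$ and $Y$ are $L^2$ and $L^6$ norms of expressions linear in $f$. So two applications of Minkowski's inequality give
\[
\Big\|\sum_ng_nf_n\Big\|_{L^\rho_\omega(H^1\cap Y)}\lesssim\sqrt\rho\,\Big(\sum_n\|f_n\|_{H^1}^2\Big)^{1/2}\lesssim\sqrt\rho .
\]
This holds first for finite sums, and then for the full series by the Cauchy criterion.

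For large $A$, Chebyshev's inequality with $\rho$ a small multiple of $A^2$ shows that $\|u_0^\omega\|_{H^1}+\|u_0^\omega\|_Y\le A$ outside an event of probability at most $Ce^{-cA^2}$. For bounded $A$ this is trivial after enlarging $C$. By Lemma \ref{lem:Y}, Theorem \ref{thm2} then applies with $B=CA$. The same argument for $\overline{u_0^\omega}$ handles negative times.
\end{proof}

\section{Further remarks}\label{sec:rem}
1. \emph{The role of the Morawetz estimate.} It enters only in Lemma \ref{lem:avg}(b), and only through the fact that $\int_0^R\|u(s)\|_3\,ds$ grows like a power of $R$ less than one. Some input of this kind is unavoidable, since a soliton of the focusing equation satisfies the bounds in Lemmas \ref{lem:major} and \ref{lem:avg}(a).

\medskip
2. \emph{What is not covered.} The argument uses the uniform $H^1$ bound. It does not address the results of \cite{FSZ} for finite variance data below the energy space, namely Theorem 1.5 and the third assertion of Theorem 1.7. Nor does it give the linear dependence on $\|u_0\|_1$ obtained in \cite{Sun}. We have made no attempt to optimize $\beta$.

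\begin{thebibliography}{99}
\bibitem{BT} N. Burq and N. Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. 173 (2008), 449--475.

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

\bibitem{FKVZ} C. Fan, R. Killip, M. Visan and Z. Zhao, \emph{Dispersive decay for the mass-critical nonlinear Schr\"odinger equation}, arXiv:2403.09989.

\bibitem{FSZ} C. Fan, G. Staffilani and Z. Zhao, \emph{On decaying properties of nonlinear Schr\"odinger equations}, arXiv:2211.03124.

\bibitem{FZ1} C. Fan and Z. Zhao, \emph{Decay estimates for nonlinear Schr\"odinger equations}, arXiv:2007.04491.

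\bibitem{FZ2} C. Fan and Z. Zhao, \emph{A note on decay property of nonlinear Schr\"odinger equations}, arXiv:2203.06896.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Quadratic Morawetz inequalities and asymptotic completeness in the energy space for nonlinear Schr\"odinger and Hartree equations}, Quart. Appl. Math. 68 (2010), 113--134.

\bibitem{GM} M. Grillakis and M. Machedon, \emph{Pair excitations and the mean field approximation of interacting bosons, I}, Comm. Math. Phys. 324 (2013), 601--636.

\bibitem{JL} T. Jiang and K. Li, \emph{Weighted dispersive decay for the energy-critical nonlinear Schr\"odinger equation with an attractive inverse-square potential}, arXiv:2612.42277.

\bibitem{Ko} M. Kowalski, \emph{Dispersive decay for the energy-critical nonlinear Schr\"odinger equation}, arXiv:2411.01466.

\bibitem{LS} J.-E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

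\bibitem{Mu} J. Murphy, \emph{Random data final-state problem for the mass-subcritical NLS in $L^2$}, Proc. Amer. Math. Soc. 147 (2019), 339--350.

\bibitem{Ni} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Sun} Y. Sun, \emph{A decay estimate for cubic defocusing non-linear Schr\"odinger equation in three dimensions}, arXiv:2512.03631.
\end{thebibliography}
\end{document}
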